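\documentclass[11pt,reqno]{amsproc}
\title[Well-posedness of the Muskat problem with surface tension]{A short proof of well-posedness for the Muskat problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, stmaryrd}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\nz}{\nabla_{x,z}}
\newcommand{\p}{\partial}
\newcommand{\mez}{\frac12}
\newcommand{\tdm}{\frac32}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
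\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
H.~Q.~Nguyen proved that the Muskat problem with surface tension is locally well-posed for large data in $H^s(\Rr^d)$ whenever $s>1+\frac d2$. His result covers one or two fluids, any viscosities, and both infinite depth and Lipschitz rigid boundaries. We give a short self-contained proof of the full result. It uses neither paradifferential calculus nor the symbol of the Dirichlet--Neumann operator, and it treats one and two fluids together. All Sobolev estimates for the Dirichlet--Neumann operator come from the Lax--Milgram lemma, applied after conjugating the Dirichlet form by a Fourier multiplier whose order varies with the depth. A G\aa rding inequality then shows that the equation is locally monotone in $H^s$, which gives existence, uniqueness and Lipschitz dependence on the data.
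\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Muskat problem}
Two immiscible fluids with densities $\rho^\pm$ and viscosities $\mu^\pm$ fill a porous medium \cite{Mus}. They are separated by the graph $\Sigma$ of a function $\eta(t,\cdot)$ on $\Rr^d$, $d\ge1$, and occupy
\[
\Omega^-=\{(x,y):\underline b^-(x)<y<\eta(t,x)\},\qquad
\Omega^+=\{(x,y):\eta(t,x)<y<\underline b^+(x)\}.
\]
Each rigid boundary $\Gamma^\pm=\{y=\underline b^\pm(x)\}$ is either a Lipschitz graph, possibly unbounded, or empty, in which case $\underline b^\pm=\pm\infty$. The velocities $v^\pm$ and pressures $p^\pm$ obey Darcy's law with gravity $\gr$,
\[
\mu^\pm v^\pm=-\na_{x,y}(p^\pm+\rho^\pm\gr y),\qquad \cnx_{x,y}v^\pm=0\quad\text{in }\Omega^\pm,
\]
and no fluid crosses $\Gamma^\pm$. With $N=(-\na\eta,1)$ and surface tension coefficient $\st>0$, the conditions on $\Sigma$ are
\[
\p_t\eta=v^-\cdot N=v^+\cdot N,\qquad p^--p^+=\st H(\eta),\qquad
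H(\eta)=-\cnx\Big(\frac{\na\eta}{\sqrt{1+|\na\eta|^2}}\Big).
\]
This is the \emph{two-phase problem}. In the \emph{one-phase problem} the upper fluid is absent and $p^+=0$.

\subsection{Reformulation and main results}\label{sec:main}
Let $G^\pm(\eta)f=N\cdot\na_{x,y}\phi^\pm|_\Sigma$, where $\phi^\pm$ is the harmonic extension of $f$ to $\Omega^\pm$ with zero normal derivative on $\Gamma^\pm$. Since $p^\pm+\rho^\pm\gr y$ is such an extension, the one-phase problem takes the form
\begin{equation}\label{eq:1p}
\p_t\eta=-\frac1{\mu^-}G^-(\eta)\big(\st H(\eta)+\rho^-\gr\eta\big),
\end{equation}
and, with $\jp\rho=\rho^--\rho^+$, the two-phase problem takes the form
\begin{equation}\label{eq:2p}
\p_t\eta=-\frac1{\mu^-}G^-(\eta)f^-,\qquad
\begin{cases}
f^--f^+=\st H(\eta)+\jp\rho\gr\eta,\\[2pt]
\frac1{\mu^+}G^+(\eta)f^+=\frac1{\mu^-}G^-(\eta)f^-.
\end{cases}
\end{equation}
As in \cite{Ng,NP}, the elliptic problems are meant in the variational sense. Write $\dot H^1$ for the locally square integrable functions with gradient in $L^2$. Then $\phi^\pm\in\dot H^1(\Omega^\pm)$ has trace $f^\pm$ on $\Sigma$, and
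\begin{equation}\label{weakG}
\br{G^\pm(\eta)f^\pm,\psi|_\Sigma}=\mp\int_{\Omega^\pm}\na_{x,y}\phi^\pm\cdot\na_{x,y}\psi\qquad\forall\psi\in\dot H^1(\Omega^\pm).
\end{equation}
In particular the integral vanishes when $\psi|_\Sigma=0$. The last equation of \eqref{eq:2p} is tested against $\dot H^1(\Omega^-\cup\Sigma\cup\Omega^+)$, and the pair $(f^-,f^+)$ is taken modulo a common constant.

Set
\[
Z^s(T)=C([0,T];H^s(\Rr^d))\cap L^2([0,T];H^{s+\tdm}(\Rr^d)).
\]
We write $\dist(\eta,\Gamma^\pm)$ for the distance from $\Sigma$ to $\Gamma^\pm$, with the understanding that $\underline b^-<\eta<\underline b^+$. The following two theorems are the main results of Nguyen \cite{Ng}. The dimension $d\ge1$ is fixed throughout.

\begin{theo}[{\bf One phase}]\label{theo:1p}
Let $s>1+\frac d2$ and $\mu^-,\rho^-,\st,h>0$, and let $\Gamma^-$ be empty or a Lipschitz graph. For every $\eta_0\in H^s(\Rr^d)$ with $\dist(\eta_0,\Gamma^-)>2h$ there is $T\in(0,1]$ for which \eqref{eq:1p} has exactly one solution $\eta\in Z^s(T)$ satisfying
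\begin{equation}\label{sep}
\inf_{t\in[0,T]}\dist(\eta(t),\Gamma^-)>h
\end{equation}
and $\eta(0)=\eta_0$. Any two solutions in $Z^s(T)$ with the property \eqref{sep} obey
\begin{equation}\label{stab}
\|\eta_1-\eta_2\|_{Z^s(T)}\le\cF\big(\|(\eta_1,\eta_2)\|_{Z^s(T)}\big)\|\eta_1(0)-\eta_2(0)\|_{H^s}.
\end{equation}
The nondecreasing function $\cF$ depends only on $(h,s,\frac{\st}{\mu^-},\frac{\rho^-\gr}{\mu^-})$, and $T$ depends only on these parameters and $\|\eta_0\|_{H^s}$.
\end{theo}

\begin{theo}[{\bf Two phases}]\label{theo:2p}
Let $s>1+\frac d2$ and $\mu^\pm,\rho^\pm,\st,h>0$, and let each of $\Gamma^\pm$ be empty or a Lipschitz graph. For every $\eta_0\in H^s(\Rr^d)$ with $\dist(\eta_0,\Gamma^\pm)>2h$ there is $T\in(0,1]$ for which \eqref{eq:2p} has exactly one solution $\eta\in Z^s(T)$ satisfying $\inf_{[0,T]}\dist(\eta(t),\Gamma^\pm)>h$ and $\eta(0)=\eta_0$. Any two solutions in $Z^s(T)$ with this separation property obey \eqref{stab}. Here $\cF$ depends only on $(h,s,\st,\mu^\pm,\jp\rho\gr)$, and $T$ depends only on these parameters and $\|\eta_0\|_{H^s}$.
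\end{theo}

Our contribution is the proof. Both problems can be written as
\begin{equation}\label{eq:N}
\p_t\eta+\cN(\eta)=0,\qquad \cN(\eta)=L(\eta)\big(\alpha H(\eta)+\gamma\eta\big),\qquad\alpha>0,\quad\gamma\in\Rr,
\end{equation}
where $L(\eta)$ sends the jump of a potential across $\Sigma$ to its flux. We show that on bounded subsets of $H^s$, away from the rigid boundaries,
\begin{equation}\label{mono:intro}
\big(\cN(\eta_1)-\cN(\eta_2),\eta_1-\eta_2\big)_{H^s}\ge c\|\eta_1-\eta_2\|_{H^{s+\tdm}}^2-C\big(1+\|\eta_2\|^2_{H^{s+\tdm}}\big)\|\eta_1-\eta_2\|_{H^s}^2 .
\end{equation}
This inequality gives the a priori bound, the stability estimate and the convergence of the approximate solutions. Two observations lead to it.

First, $L(\eta)$ is needed only on $H^{s-\mez}$. This corresponds to a potential whose gradient lies in $L^2_zH^{s-1}_x$, and $H^{s-1}$ is exactly the regularity of the coefficients after the plain change of variables $z=y-\eta(x)$. We conjugate the Dirichlet form by $\br{\eps D}^{(s-1)\chi(z)}$, where $\chi$ is a cutoff. This multiplier has order $s-1$ on the interface and is the identity near the rigid boundaries. It changes the form by $O(\eps^\delta)$ for some $\delta>0$. Continuity, commutator and contraction estimates for $L(\eta)$ then follow together from the Lax--Milgram lemma, without any induction on regularity.

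Second, parabolicity can be proved without computing a symbol. The principal part of the curvature extends to a positive operator inside the fluid which almost commutes with the gradient. The positivity of the Dirichlet integral does the rest.

\begin{rema}
The proof allows either sign of $\gamma$, and also $\gr=0$. Its constants do not depend on the Lipschitz norms of $\underline b^\pm$. It does not produce the explicit paradifferential equation derived in \cite{Ng}, which has uses beyond the two theorems above.
\end{rema}

\subsection{Prior results}
For smooth interfaces, local solvability with surface tension goes back to \cite{DR,Chen,ES}. When $d=1$, Matioc \cite{Mat,Mat2} treated data in $H^s$ with $2<s<3$. Nguyen \cite{Ng} reached all subcritical exponents in all dimensions. His proof takes three theorems on the Dirichlet--Neumann operator (continuity, paralinearization and contraction) from Alazard--Burq--Zuily \cite{ABZ} and Nguyen--Pausader \cite{NP}. It combines them with Bony's symbolic calculus, and it adds a bootstrap for $f^\pm$ and their differences in the two-phase case. Flynn and Nguyen \cite{FN} refined this approach to study the limit $\st\to0$.

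Matioc and Matioc \cite{MM1,MM2} obtained well-posedness in subcritical $L^p$-based spaces for $d=1$ from layer potentials and abstract parabolic theory. A related method handles $d\ge2$ without surface tension \cite{MP}. Chen, Hu and Nguyen \cite{CHN} solve the two-phase problem in a logarithmic refinement of $C^1$ by Schauder estimates for the transmission problem. Their theorem reaches rougher data, but it does not assert the $Z^s$ estimates considered here. Dong and Kwon \cite{DK} construct global one-phase solutions for small $H^s$ data, using the local theory among other tools.

We borrow several ideas. The formulation \eqref{eq:1p}--\eqref{eq:2p} and the variational treatment of $f^\pm$ are those of \cite{NP,Ng}. Flattening the domain and commuting tangential multipliers with the Dirichlet form is standard for water waves; see Lannes \cite{Lan}. Commutators with the Dirichlet--Neumann operator are also estimated through integrals over the domain in \cite{Shen}. Treating a conjugation by a weight as a small perturbation is the argument of Combes and Thomas \cite{CT}, used here in frequency space, and multipliers of variable order are classical \cite{Unt}. Inequalities of the type \eqref{mono:intro} are known as local monotonicity conditions \cite{MS,Liu,LR}. Our passage to the limit is a variant of arguments from that theory; see also \cite{Bre}. What we believe to be new is the use of these devices to obtain \eqref{mono:intro} directly, in the proofs of Propositions \ref{prop:DN} and \ref{prop:garding}.

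Section \ref{sec:DN} contains the estimates for $L(\eta)$, and Section \ref{sec:proof} proves both theorems. Apart from basic functional analysis and Sobolev space theory, we quote only the two textbook statements in Appendix \ref{app:review}. An elementary commutator bound is proved in Appendix \ref{app:comm}.

\begin{nota}
Functions are real valued, $\na=\na_x$, and $\br\xi=(1+|\xi|^2)^{\mez}$. We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma=H^\sigma(\Rr^d)$ and $\br{\cdot,\cdot}$ for the duality extending the $L^2$ product. The $H^s$ product $(f,u)_s=\br{f,\br D^{2s}u}$ extends to $H^{s-\tdm}\times H^{s+\tdm}$. The projection onto frequencies $|\xi|\le n$ is $J_n$. We put
\[
r=s-1>\tfrac d2,\qquad \delta=\tfrac12\min\{1,r-\tfrac d2\},
\]
and for $0<\eps\le1$,
\[
\Lambda=\br{\eps D},\qquad R=\eps\na\Lambda^{-1},\qquad\text{so that}\quad R^*R=1-\Lambda^{-2}.
\]
Fix $\chi\in C_c^\infty((-h,h))$ with $0\le\chi\le1$ and $\chi(0)=1$. Given $K>0$, let
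\[
\cU=\{\eta\in H^s:\ \|\eta\|_s<K,\ \dist(\eta,\Gamma^\pm)>h\},
\]
an open subset of $H^s$. Positive constants $c,C,\eps_0,n_0$ depend only on $K$ and the parameters listed in the relevant theorem. Any further dependence is shown by a subscript. In the one-phase case, everything carrying the sign $+$ is omitted.
\end{nota}

\section{Results on the Dirichlet--Neumann operator}\label{sec:DN}

Throughout this section $\eta\in\cU$. To treat the two problems together we set
\begin{equation}\label{param}
\begin{aligned}
&\kappa^-=1,&&\alpha=\st/\mu^-,&&\gamma=\rho^-\gr/\mu^-&&\text{(one phase)},\\
&\kappa^\pm=1/\mu^\pm,&&\alpha=\st,&&\gamma=\jp\rho\gr&&\text{(two phases)}.
\end{aligned}
\end{equation}

\subsection{Variational formulation}
The change of variables $z=y-\eta(x)$ maps $\Omega^\pm$ onto a domain $\cD^\pm$ containing the strip $\Pi^\pm=\{0<\pm z<h\}$. Let $\cD=\cD^-\cup\cD^+$ and $\Pi=\Pi^-\cup\Pi^+$, and let $\kappa=\kappa^\pm$ on $\cD^\pm$. The gradient $\na_{x,y}$ becomes $B\nz$, and the Dirichlet form becomes
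\[
a(\phi,\psi)=\int_\cD\kappa\,A\nz\phi\cdot\nz\psi,\qquad
A=B^TB,\qquad B=\begin{pmatrix}I&-\na\eta\\0&1\end{pmatrix}.
\]
We have $A\ge cI$, and $\|A-I\|_r\le C$ because $H^r$ is an algebra.

For $\phi\in\dot H^1(\cD)$ define the jump $\jp\phi=\phi|_{z=0^-}-\phi|_{z=0^+}$. For one phase it is just the trace. Set
\[
V=\{\phi\in\dot H^1(\cD):\jp\phi\in H^\mez\},\qquad V_0=\{\phi\in V:\jp\phi=0\},\qquad\|\phi\|_V=\|\nz\phi\|_{L^2(\cD)}.
\]
For two phases we identify functions that differ by one constant on all of $\cD$. Then $V$ is a normed space, and $V_0$ is a Hilbert space by the local Poincar\'e inequality. Every $g\in H^\mez$ is the jump of
\begin{equation}\label{lift}
\psi_g=\mathbf 1_{z<0}\,\chi(z)e^{z\br D}g,\qquad\text{and}\qquad\|\psi_g\|_V\le C\|g\|_\mez.
\end{equation}

Elements of $V$ need not be square integrable, so we specify how Fourier multipliers in $x$ act on them. On $\Pi$ and away from $\xi=0$, the transform $\wh\phi(\xi,z)$ is a function, with $|\xi|\wh\phi$ and $\p_z\wh\phi$ in $L^2$. If $|m(z,\xi)|\le C|\xi|$, we let $m(z,D)\phi\in L^2(\Pi)$ be the inverse transform of $m\wh\phi$. If in addition $|m|\le C$ and $|\p_zm|\le C|\xi|$, then $m(z,D)\phi\in H^1(\Pi)$. Its derivatives are given by the product rule, and its jump is $m(0,D)\jp\phi$. For instance, the trace theorem applied to $\br D^{-1}\na\phi\in H^1(\Pi)$ gives
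\begin{equation}\label{trace}
\|\jp\phi\|_\mez^2-\|\jp\phi\|_{-\mez}^2=\|\br D^{-1}\na\jp\phi\|_\mez^2\le C\|\phi\|_V^2.
\end{equation}

Write $\|q\|$ for the norm of a bilinear form $q$ on $V$. We call $q$ \emph{elliptic} if $\|q\|\le C$ and $q(\phi,\phi)\ge c\|\phi\|_V^2$. Symmetry is not required.

\begin{lemm}\label{lemm:LM}
Let $q$ be elliptic. For each $f\in H^\mez$ there is exactly one $E_qf\in V$ with jump $f$ such that $q(E_qf,\cdot)$ vanishes on $V_0$. The identity
\begin{equation}\label{defL}
\br{L_qf,\jp\psi}=q(E_qf,\psi)\qquad\forall\psi\in V
\end{equation}
defines an operator $L_q:H^\mez\to H^{-\mez}$ of norm at most $C$. If $q'$ is also elliptic, then
\[
\|L_q-L_{q'}\|_{H^\mez\to H^{-\mez}}\le C\|q-q'\|.
\]
\end{lemm}

\begin{proof}
The Lax--Milgram lemma in $V_0$ determines $E_qf-\psi_f$ and gives $\|E_qf\|_V\le C\|f\|_\mez$. The right side of \eqref{defL} depends on $\psi$ only through its jump, so \eqref{lift} bounds $L_q$. Let $\phi=E_qf$ and $\phi'=E_{q'}f$. Since $\phi-\phi'\in V_0$,
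\[
q(\phi-\phi',\phi-\phi')=(q'-q)(\phi',\phi-\phi'),
\]
whence $\|\phi-\phi'\|_V\le C\|q-q'\|\|f\|_\mez$. We conclude by writing
\[
\br{(L_q-L_{q'})f,g}=q(\phi-\phi',\psi_g)+(q-q')(\phi',\psi_g).\qedhere
\]
\end{proof}

Define $L(\eta)=L_a$. This operator is symmetric, since $\br{L_af,g}=a(E_af,E_ag)$. For one phase, \eqref{weakG} says that $L(\eta)=G^-(\eta)$. For two phases, the conditions defining $E_af$ are precisely the variational form of the system in \eqref{eq:2p} with $f^--f^+=f$. Its unique solution is thus given by the two traces of $E_af$, and taking $\psi=\psi_g$ in \eqref{defL} shows that $L(\eta)f=\frac1{\mu^-}G^-(\eta)f^-$. Hence \eqref{eq:1p} and \eqref{eq:2p} are both equation \eqref{eq:N}, with the parameters \eqref{param}.

\subsection{Continuity, commutator and contraction estimates}

\begin{prop}\label{prop:DN}
There is $\eps_0$ such that for all $\eta,\wt\eta\in\cU$ and $0<\eps\le\eps_0$,
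\begin{align}
\|L(\eta)f\|_{s-\tdm}&\le C\|f\|_{s-\mez},\label{DN:bound}\\
\|\Lambda^rL(\eta)\Lambda^{-r}f-L(\eta)f\|_{-\mez}&\le C\eps^\delta\|f\|_\mez,\label{DN:comm}\\
\|L(\wt\eta)f-L(\eta)f\|_{s-\tdm}&\le C\|\wt\eta-\eta\|_s\|f\|_{s-\mez}.\label{DN:contr}
\end{align}
\end{prop}

\begin{proof}
Define
\[
S=\Lambda^{-r\chi(z)},\qquad \Theta\phi=r\chi'(z)\big((\log\Lambda)\phi\big)\,e_{d+1}
\]
on $\Pi$, and $S=1$, $\Theta=0$ on the rest of $\cD$. Since $0\le\log\br{\eps\xi}\le\eps|\xi|$, we have $\|\Theta\phi\|_{L^2(\cD)}\le C\eps\|\phi\|_V$. For the same reason $S-1$ is a multiplier of the kind described above, so $S=1+(S-1)$ maps $V$ into $V$. It satisfies
\begin{equation}\label{Srules}
\jp{S\phi}=\Lambda^{-r}\jp\phi,\qquad\nz S\phi=S(\nz-\Theta)\phi,\qquad S\nz\psi=(\nz+\Theta)S\psi.
\end{equation}
Apply Lemma \ref{lemm:comm} for each $z$, with $\sigma=r\chi(z)$. It shows that $S^{-1}AS-A$ has norm at most $C\eps^\delta$ on $L^2(\cD)$. Therefore the form
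\begin{equation}\label{aeps}
a_\eps(\phi,\psi)=\int_\cD\kappa\,S^{-1}AS(\nz-\Theta)\phi\cdot(\nz+\Theta)\psi
\end{equation}
satisfies $\|a_\eps-a\|\le C\eps^\delta$, and it is elliptic when $\eps\le\eps_0$ and $\eps_0$ is small.

As $S$ is symmetric on $L^2(\cD)$, \eqref{Srules} gives $a(S\phi,\psi)=a_\eps(\phi,S\psi)$ for all $\phi,\psi\in V$. Take $\phi=E_{a_\eps}f$ with $f\in H^\mez$. Then
\[
a(S\phi,\psi)=\br{L_{a_\eps}f,\Lambda^{-r}\jp\psi}\qquad\forall\psi\in V.
\]
The right side vanishes for $\psi\in V_0$, so $S\phi=E_a\Lambda^{-r}f$. The same identity now reads
\begin{equation}\label{conj}
\Lambda^rL_a\Lambda^{-r}=L_{a_\eps}.
\end{equation}
Lemma \ref{lemm:LM} yields \eqref{DN:comm}. With $\eps=\eps_0$ it also yields \eqref{DN:bound}, because $r+\mez=s-\mez$.

For \eqref{DN:contr}, let $u=\wt\eta-\eta$. By \eqref{DN:bound} we may assume that $\|u\|_s$ is smaller than any prescribed constant $c$. Put $\varrho=z+\eta(x)+\chi(z)u(x)$, so that $\mez\le\p_z\varrho\le\tdm$. Then $(x,z)\mapsto(x,\varrho)$ is a bi-Lipschitz map from $\cD^\pm$ onto the fluid domains of $\wt\eta$. Hence $L(\wt\eta)=L_{\wt a}$, where $\wt a$ is the form on the \emph{same} space $V$ with matrix
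\[
\wt A=\begin{pmatrix}\p_z\varrho\,I&-\na\varrho\\-\na\varrho^T&(1+|\na\varrho|^2)/\p_z\varrho\end{pmatrix}.
\]
Outside $\Pi$ we have $\wt A=A$. Expanding $(1+\chi'u)^{-1}$ as a geometric series in the algebra $H^r$ gives $\|\wt A(\cdot,z)-A\|_r\le C\|u\|_s$ for all $z$. Fix $\eps=\eps_0$ and define $\wt a_\eps$ by \eqref{aeps} with $\wt A$ in place of $A$. By Lemma \ref{lemm:comm} and the embedding $H^r\subset L^\infty$,
\[
\|\wt a-a\|+\|\wt a_\eps-a_\eps\|\le C\|u\|_s.
\]
So $\wt a$ and $\wt a_\eps$ are elliptic, and \eqref{conj} holds for them too. Thus $\Lambda^r(L(\wt\eta)-L(\eta))\Lambda^{-r}=L_{\wt a_\eps}-L_{a_\eps}$, and Lemma \ref{lemm:LM} gives \eqref{DN:contr}.
\end{proof}

\subsection{A G\aa rding inequality}
With $M:\na^2u=\sum_{j,k}M_{jk}\p_j\p_ku$, the curvature is
\[
H(\eta)=-\sM(\na\eta):\na^2\eta,\qquad \sM(p)=\frac{I}{\br p}-\frac{p\otimes p}{\br p^3}\ge\frac I{\br p^3}.
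\]
Let $M=\sM(\na\eta)$ and $M_n=I+J_n(M-I)$. By \eqref{moser2}, $\|M-I\|_r\le C$. Since $H^{r-\delta}\subset L^\infty$,
\begin{equation}\label{Mn}
\|M-M_n\|_{L^\infty}\le Cn^{-\delta},\qquad\|M_n\|_{W^{1,\infty}}\le C_n.
\end{equation}
In particular there are $n_0$ and $c_0\in(0,1]$ such that the symmetric matrix $M_n$ satisfies $M_n\ge c_0I$ for all $n\ge n_0$.

\begin{prop}\label{prop:garding}
For $n\ge n_0$ and $u\in H^{s+\tdm}$,
\[
-\big(L(\eta)(M_n:\na^2u),u\big)_s\ge c\|u\|_{s+\tdm}^2-C_n\|u\|_s^2,
\]
where $c$ is independent of $n$.
\end{prop}

\begin{proof}
Write $L=L(\eta)$ and consider the operator of order zero
\[
P_0=1+R^*(M_n-I)R=\Lambda^{-2}+R^*M_nR.
\]
Its norm on $H^\mez$ is at most $C_n$, uniformly in $\eps$.

\emph{Step 1.} We claim that if $\eps$ is small in terms of $n$, then
\begin{equation}\label{pos}
\br{LP_0w,w}\ge c\big(\|w\|_\mez^2-\|w\|_{-\mez}^2\big)\qquad\forall w\in H^\mez.
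\end{equation}
Extend $P_0$ to the fluid by
\[
P=1+\chi(z)R^*(M_n-I)R,
\]
which is the identity outside $\Pi$. It maps $V$ into $V$, and $\jp{P\phi}=P_0\jp\phi$. Since $R$ has norm at most $1$ on $L^2$, we have $P\ge c_0$ on each horizontal slice. We let $P$ act on vector fields componentwise.

The operator $P$ almost commutes with both factors of $B\nz$. Indeed, in $\nz P\phi-P\nz\phi$ the derivative falls on $\chi(M_n-I)$, while $\|R\phi\|_{L^2(\Pi)}\le\eps\|\phi\|_V$. Next,
\[
[P,\p_j\eta]=\chi\,[R^*,\p_j\eta](M_n-I)R+\chi\,R^*(M_n-I)[R,\p_j\eta]
\]
has norm at most $C\eps^\delta$ on $L^2(\cD)$ by Lemma \ref{lemm:comm}. Together these give
\[
\|B\nz P\phi-PB\nz\phi\|_{L^2(\cD)}\le C_n\eps^\delta\|\phi\|_V.
\]
Take $\phi=E_aw$. By the symmetry of $L$ and \eqref{defL},
\[
\br{LP_0w,w}=a(\phi,P\phi)\ge\int_\cD\kappa\,B\nz\phi\cdot PB\nz\phi-C_n\eps^\delta\|\phi\|_V^2\ge(c-C_n\eps^\delta)\|\phi\|_V^2.
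\]
Now \eqref{pos} follows from \eqref{trace}.

\emph{Step 2.} Let $\omega(\xi)=\eps^{-1}\br{\eps\xi}=(\eps^{-2}+|\xi|^2)^\mez$, and define two elements of $H^\mez$ by
\[
w=\omega(D)^{-r}\br D^{2s}u,\qquad F=-\omega(D)^r(M_n:\na^2u).
\]
The quantity to be estimated equals $\br{\Lambda^rL\Lambda^{-r}F,w}$. We compare $F$ with $P_0w$. The Fourier transforms of $F$ and $R^*M_nRw$ both have the form
\[
(2\pi)^{-d}\sum_{j,k}\int m_{jk}(\xi,\zeta)\,\wh{(M_n)_{jk}}(\xi-\zeta)\,\wh w(\zeta)\,d\zeta,
\]
with, respectively,
\[
m_{jk}=\frac{\omega(\xi)^r\omega(\zeta)^r}{\br\zeta^{2r}}\,\frac{\zeta_j\zeta_k}{\br\zeta^2}\qquad\text{and}\qquad m_{jk}=\frac{\xi_j\zeta_k}{\omega(\xi)\omega(\zeta)}.
\]
Here $\wh{M_n}$ is a measure of total variation at most $C$, supported in the ball of radius $n$. For $|\xi-\zeta|\le n$, both expressions differ from $\zeta_j\zeta_k\br\zeta^{-2}$ by at most $C_{n,\eps}\br\zeta^{-1}$. Young's convolution inequality, together with the obvious bound for $\Lambda^{-2}w$, gives
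\[
\|F-P_0w\|_\mez\le C_{n,\eps}\|w\|_{-\mez}.
\]
Using this and \eqref{DN:comm}, we obtain
\[
\br{\Lambda^rL\Lambda^{-r}F,w}\ge\br{LP_0w,w}-C_n\eps^\delta\|w\|_\mez^2-C_{n,\eps}\|w\|_{-\mez}\|w\|_\mez.
\]
Fix $\eps\le\eps_0$ small in terms of $n$. By \eqref{pos} and Young's inequality, the right side is at least
\[
c\|w\|_\mez^2-C_n\|w\|_{-\mez}^2=(2\pi)^{-d}\int\big(c-C_n\br\xi^{-2}\big)\Big(\frac{\br\xi}{\omega(\xi)}\Big)^{2r}\br\xi^{2s+3}|\wh u(\xi)|^2\,d\xi.
\]
The factor in front of $\br\xi^{2s+3}|\wh u|^2$ is bounded, and it exceeds $c/2$ for $|\xi|$ large in terms of $n$. This proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{theo:1p} and \ref{theo:2p}}\label{sec:proof}

\subsection{Local monotonicity}
The function $0$ need not belong to $\cU$, since a rigid boundary may cross $\{y=0\}$. In any case we set $\cN(0)=0$.

\begin{prop}\label{prop:mono}
Let $\eta_1\in\cU\cap H^{s+\tdm}$, and let $\eta_2$ belong to the same set or be zero. Then $u=\eta_1-\eta_2$ satisfies
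\begin{align}
\|\cN(\eta_1)-\cN(\eta_2)\|_{s-\tdm}&\le C\|u\|_{s+\tdm}+C\|\eta_2\|_{s+\tdm}\|u\|_s,\label{N:lip}\\
\big(\cN(\eta_1)-\cN(\eta_2),u\big)_s&\ge c\|u\|_{s+\tdm}^2-C\big(1+\|\eta_2\|_{s+\tdm}^2\big)\|u\|_s^2.\label{N:mono}
\end{align}
\end{prop}

\begin{proof}
Put $X=\|u\|_{s+\tdm}$, $Y=\|\eta_2\|_{s+\tdm}$ and $\nu=\|u\|_s\le2K$. Let $M$ and $M_n$ be associated with $\eta_1$ as in Section \ref{sec:DN}, and let $M'=\sM(\na\eta_2)$. Then
\[
H(\eta_1)-H(\eta_2)=-M_n:\na^2u-g,\qquad g=(M-M_n):\na^2u+(M-M'):\na^2\eta_2.
\]
We estimate each factor of $g$ in $L^\infty$ and in $H^{s-\mez}$. Set $\theta=2\delta/3$. Sobolev embedding and interpolation between $H^s$ and $H^{s+\tdm}$ give
\[
\|\na^2u\|_{L^\infty}\le C\|u\|_{s+1-\delta}\le C\nu^{\frac13+\theta}X^{\frac23-\theta}\le C\nu^{\frac13}X^{\frac23},\qquad
\|\na^2\eta_2\|_{L^\infty}\le CY^{\frac23},
\]
as well as $\|u\|_{s+\mez}\le\nu^{\frac23}X^{\frac13}$ and $\|\eta_2\|_{s+\mez}\le CY^{\frac13}$. Clearly $\|M-M'\|_{L^\infty}\le C\nu$. By \eqref{moser2} and \eqref{moser3},
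\begin{align*}
\|M-M_n\|_{s-\mez}&\le\|M-I\|_{s-\mez}\le C\|\eta_1\|_{s+\mez}\le C\big(\nu^{\frac23}X^{\frac13}+Y^{\frac13}\big),\\
\|M-M'\|_{s-\mez}&\le C\|u\|_{s+\mez}+C\nu\big(\|\eta_1\|_{s+\mez}+\|\eta_2\|_{s+\mez}\big)\le C\big(\nu^{\frac23}X^{\frac13}+\nu Y^{\frac13}\big).
\end{align*}
Inserting these bounds and \eqref{Mn} in the product estimate \eqref{moser1}, and then applying Young's inequality, we find
\begin{align*}
\|g\|_{s-\mez}&\le C\Big(n^{-\delta}X+\nu^\theta X^{1-\theta}+(\nu Y)^{\frac13}X^{\frac23}+(\nu Y)^{\frac23}X^{\frac13}+\nu Y\Big)\\
&\le Cn^{-\delta}X+C_n(1+Y)\nu.
\end{align*}
Now write
\begin{gather*}
\cN(\eta_1)-\cN(\eta_2)=-\alpha L(\eta_1)(M_n:\na^2u)+\cR,\\
\cR=L(\eta_1)(\gamma u-\alpha g)+\big(L(\eta_1)-L(\eta_2)\big)\big(\alpha H(\eta_2)+\gamma\eta_2\big),
\end{gather*}
where the last term is omitted if $\eta_2=0$. The divergence form of $H$ and \eqref{moser2} give $\|H(\eta_2)\|_{s-\mez}\le CY$. Hence, by \eqref{DN:bound} and \eqref{DN:contr},
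\[
\|\cR\|_{s-\tdm}\le Cn^{-\delta}X+C_n(1+Y)\nu.
\]
As $\|M_n:\na^2u\|_{s-\mez}\le C_nX$, taking $n=n_0$ proves \eqref{N:lip}. By Proposition \ref{prop:garding},
\[
\big(\cN(\eta_1)-\cN(\eta_2),u\big)_s\ge(c-Cn^{-\delta})X^2-C_n\nu^2-C_n(1+Y)\nu X.
\]
Fixing $n$ large and using Young's inequality once more, we get \eqref{N:mono}.
\end{proof}

\subsection{A priori estimates}\label{sec:apriori}
Let $\eta_0$ be as in the theorems and take $K=2\|\eta_0\|_s+1$. The set
\[
\cC=\{\eta\in H^s:\ \|\eta\|_s\le2\|\eta_0\|_s,\ \|\eta-\eta_0\|_{L^\infty}\le h\}
\]
is closed and convex. Its elements satisfy
\begin{equation}\label{distC}
\dist(\eta,\Gamma^\pm)\ge\dist(\eta_0,\Gamma^\pm)-h>h,
\end{equation}
so $\cC\subset\cU$. For $k$ so large that $\|J_k\eta_0-\eta_0\|_{L^\infty}\le h/2$, consider
\begin{equation}\label{ode}
\p_t\eta_k+J_k\cN(\eta_k)=0,\qquad\eta_k(0)=J_k\eta_0.
\end{equation}
By \eqref{N:lip}, the vector field $J_k\cN$ is bounded and Lipschitz on the open subset $\cU\cap J_kL^2$ of $J_kL^2$. So \eqref{ode} has a maximal solution in this set. Let
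\[
W(T)=L^2([0,T];H^{s+\tdm})\cap H^1([0,T];H^{s-\tdm}).
\]

\begin{lemm}\label{lemm:apriori}
There is $T\in(0,1]$, depending only on $K$ and the parameters, such that $\eta_k$ exists on $[0,T]$, takes values in $\cC$, and satisfies $\|\eta_k\|_{W(T)}\le C$.
\end{lemm}

\begin{proof}
Let $t\le1$ lie in the interval of existence. Since $J_k\eta_k=\eta_k$, inequality \eqref{N:mono} for the pair $(\eta_k,0)$ and Gr\"onwall's lemma give
\[
\|\eta_k(t)\|_s^2+2c\int_0^t\|\eta_k\|_{s+\tdm}^2\le e^{2Ct}\|\eta_0\|_s^2.
\]
Then \eqref{N:lip} gives $\int_0^t\|\p_t\eta_k\|_{s-\tdm}^2\le C$, so that $\|\eta_k(t)-\eta_k(0)\|_{s-\tdm}\le Ct^{\mez}$. Interpolating with the $H^s$ bound,
\[
\|\eta_k(t)-\eta_k(0)\|_{L^\infty}\le C\|\eta_k(t)-\eta_k(0)\|_{s-1}\le Ct^{\frac13}.
\]
Choose $T\le1$ with $e^{CT}\le2$ and $CT^{\frac13}\le h/2$. Up to time $T$ the solution stays in the closed subset $\cC$ of $\cU$. As the vector field is bounded, the solution exists on all of $[0,T]$.
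\end{proof}

\subsection{Contraction estimates}
The next lemma compares two curves that need not solve the equation. It matters that its weight involves only one of them.

\begin{lemm}\label{lemm:compare}
Let $\eta,\wt\eta\in W(T)$ take values in $\cU$. Set
\[
u=\wt\eta-\eta,\qquad e=\p_t\eta+\cN(\eta),\qquad\wt e=\p_t\wt\eta+\cN(\wt\eta),
\]
and $\beta(t)=\exp\big(-2C\int_0^t(1+\|\eta\|_{s+\tdm}^2)\big)$, with $C$ as in \eqref{N:mono}. Then for $t\in[0,T]$,
\begin{equation}\label{compare}
\beta(t)\|u(t)\|_s^2+2c\int_0^t\beta\|u\|_{s+\tdm}^2\le\|u(0)\|_s^2+2\int_0^t\beta\,(\wt e-e,u)_s.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{N:lip}, $\cN$ is continuous from $\cU\cap H^{s+\tdm}$ to $H^{s-\tdm}$, and $e,\wt e\in L^2([0,T];H^{s-\tdm})$. Theorem \ref{theo:LM} gives
\[
\frac12\frac d{dt}\|u\|_s^2+\big(\cN(\wt\eta)-\cN(\eta),u\big)_s=(\wt e-e,u)_s.
\]
Insert \eqref{N:mono}, multiply by $2\beta$ and integrate.
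\end{proof}

\subsection{Conclusion of the proof}
\emph{Uniqueness and stability.} Let $\eta_1,\eta_2\in Z^s(T)$ be solutions of \eqref{eq:N} that stay at distance greater than $h$ from $\Gamma^\pm$, and take $K=1+\|(\eta_1,\eta_2)\|_{Z^s(T)}$. Both take values in $\cU$, and they belong to $W(T)$ by \eqref{N:lip}. Lemma \ref{lemm:compare} with $e=\wt e=0$ gives
\[
\|\eta_1-\eta_2\|_{Z^s(T)}\le Ce^{C(T+K^2)}\|\eta_1(0)-\eta_2(0)\|_s.
\]
The constant may be taken nondecreasing in $K$, because $\cU$ grows with $K$. Since $T\le1$, this is \eqref{stab}, and uniqueness follows.

\emph{Existence.} Let $K$, $T$ and $\eta_k$ be as in Subsection \ref{sec:apriori}. Along a subsequence, $\eta_k$ converges weakly in $W(T)$ to some $\eta$. By Theorem \ref{theo:LM}, $\eta\in Z^s(T)$ and $\eta_k(t)\rightharpoonup\eta(t)$ in $H^s$ for every $t$. Hence $\eta(0)=\eta_0$ and $\eta(t)\in\cC$. The required separation from $\Gamma^\pm$ follows from \eqref{distC}.

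It remains to show that $\eta$ solves \eqref{eq:N}. Apply Lemma \ref{lemm:compare} with $\wt\eta=\eta_k$. Then $u$ is $u_k=\eta_k-\eta$ and $\wt e$ is $e_k=(1-J_k)\cN(\eta_k)$, while $e$ and $\beta$ do not depend on $k$. For each $t$, the right side of \eqref{compare} tends to zero, for three reasons:
\begin{itemize}
\item $u_k(0)=(J_k-1)\eta_0\to0$ in $H^s$;
\item $\int_0^t\beta\,(e,u_k)_s\to0$, because $u_k\rightharpoonup0$ in $L^2_tH^{s+\tdm}$;
\item $(e_k,u_k)_s=-(\cN(\eta_k),(1-J_k)\eta)_s\to0$ in $L^1_t$, because $\cN(\eta_k)$ is bounded in $L^2_tH^{s-\tdm}$ and $(1-J_k)\eta\to0$ in $L^2_tH^{s+\tdm}$.
\end{itemize}
Since $\beta\ge\beta(T)>0$, it follows that $u_k\to0$ in $L^2_tH^{s+\tdm}$ and that $\|u_k(t)\|_s\to0$ for every $t$. Moreover $\|u_k(t)\|_s\le2K$. By \eqref{N:lip} and dominated convergence,
\[
\|\cN(\eta_k)-\cN(\eta)\|_{s-\tdm}\le C\|u_k\|_{s+\tdm}+C\|\eta\|_{s+\tdm}\|u_k\|_s\longrightarrow0\quad\text{in }L^2([0,T]).
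\]
Letting $k\to\infty$ in \eqref{ode} gives $\p_t\eta+\cN(\eta)=0$. In view of \eqref{param}, Theorems \ref{theo:1p} and \ref{theo:2p} are proved. \qed

\appendix

\section{A review of Sobolev estimates}\label{app:review}

\begin{theo}[Moser estimates; {\cite[Section 2.8]{BCD}, \cite[Section 3.1]{Tay}}]
Let $\sigma>0$ and $\Phi\in C^\infty(\Rr^m)$. For $f,g\in H^\sigma\cap L^\infty$ and $U\in(H^\sigma\cap L^\infty)^m$,
\begin{align}
\|fg\|_\sigma&\le C_\sigma\big(\|f\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|f\|_\sigma\big),\label{moser1}\\
\|\Phi(U)-\Phi(0)\|_\sigma&\le\cF(\|U\|_{L^\infty})\|U\|_\sigma,\label{moser2}
\end{align}
where $\cF$ is nondecreasing and depends only on $\sigma$, $d$ and $\Phi$.
\end{theo}

Writing $\Phi(U)-\Phi(U')=\int_0^1\na\Phi(U'+\tau(U-U'))\,d\tau\cdot(U-U')$ and applying both estimates, we deduce
\begin{equation}\label{moser3}
\|\Phi(U)-\Phi(U')\|_\sigma\le\cF(\|(U,U')\|_{L^\infty})\big(\|U-U'\|_\sigma+\|U-U'\|_{L^\infty}\|(U,U')\|_\sigma\big).
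\end{equation}

\begin{theo}[Lions--Magenes; {\cite[Chapter III, Lemma 1.2]{Tem}}]\label{theo:LM}
The space $W(T)$ embeds continuously in $C([0,T];H^s)$. For $u\in W(T)$, the function $\|u\|_s^2$ is absolutely continuous, with derivative $2(\p_tu,u)_s$.
\end{theo}

\section{A commutator estimate}\label{app:comm}

\begin{lemm}\label{lemm:comm}
For $b\in H^r$, $0\le\sigma\le r$ and $0<\eps\le1$,
\[
\|\Lambda^\sigma b\Lambda^{-\sigma}-b\|_{L^2\to L^2}+\|[R,b]\|_{L^2\to L^2}\le C\eps^\delta\|b\|_r,
\]
where $C$ depends only on $r$ and $d$.
\end{lemm}

\begin{proof}
On the Fourier side the two operators have kernels $(2\pi)^{-d}m(\xi,\zeta)\wh b(\xi-\zeta)$, with
\[
m=\frac{\br{\eps\xi}^\sigma}{\br{\eps\zeta}^\sigma}-1\qquad\text{and}\qquad m=\frac{i\eps\xi}{\br{\eps\xi}}-\frac{i\eps\zeta}{\br{\eps\zeta}}.
\]
Let $\tau=\eps|\xi-\zeta|/\br{\eps\zeta}$, and note that $\big|\br{\eps\xi}/\br{\eps\zeta}-1\big|\le\tau$. In both cases $|m|\le C\tau$ if $\tau\le\mez$, and $|m|\le C\tau^r$ if $\tau\ge\mez$. Therefore
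\[
|m|\le C\eps^\delta|\xi-\zeta|^\delta+C\eps^r|\xi-\zeta|^r\br{\eps\zeta}^{-r}.
\]
By Young's convolution inequality and the Cauchy--Schwarz inequality, the image of $f\in L^2$ has norm at most
\[
C\eps^\delta\big\||\xi|^\delta\wh b\big\|_{L^1}\|f\|_0+C\eps^r\|b\|_r\big\|\br{\eps\zeta}^{-r}\wh f\big\|_{L^1}\le C\big(\eps^\delta+\eps^{r-\frac d2}\big)\|b\|_r\|f\|_0.
\]
Here we used $r-\delta>\frac d2$, which also gives $\eps^{r-\frac d2}\le\eps^\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bre} H.~Breckner, \emph{Galerkin approximation and the strong solution of the Navier--Stokes equation}, J. Appl. Math. Stochastic Anal. 13 (2000), 239--259.

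\bibitem{CHN} K.~Chen, R.~Hu and Q.-H.~Nguyen, \emph{Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension}, arXiv:2606.12388.

\bibitem{Chen} X.~Chen, \emph{The Hele-Shaw problem and area-preserving curve-shortening motions}, Arch. Ration. Mech. Anal. 123 (1993), 117--151.

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{DK} H.~Dong and H.~Kwon, \emph{Global well-posedness of the one-phase Muskat problem with surface tension}, arXiv:2604.06545.

\bibitem{DR} J.~Duchon and R.~Robert, \emph{\'Evolution d'une interface par capillarit\'e et diffusion de volume. I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 361--378.

\bibitem{ES} J.~Escher and G.~Simonett, \emph{Classical solutions for Hele-Shaw models with surface tension}, Adv. Differential Equations 2 (1997), 619--642.

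\bibitem{FN} P.~T.~Flynn and H.~Q.~Nguyen, \emph{The vanishing surface tension limit of the Muskat problem}, Comm. Math. Phys. 382 (2021); arXiv:2001.10473.

\bibitem{Lan} D.~Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, American Mathematical Society, 2013.

\bibitem{Liu} W.~Liu, \emph{Existence and uniqueness of solutions to nonlinear evolution equations with locally monotone operators}, Nonlinear Anal. 74 (2011); arXiv:1011.0562.

\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Local and global well-posedness of SPDE with generalized coercivity conditions}, J. Differential Equations 254 (2013); arXiv:1202.0019.

\bibitem{MM1} A.-V.~Matioc and B.-V.~Matioc, \emph{The Muskat problem with surface tension and equal viscosities in subcritical $L_p$-Sobolev spaces}, arXiv:2010.12261.

\bibitem{MM2} A.-V.~Matioc and B.-V.~Matioc, \emph{A new reformulation of the Muskat problem with surface tension}, arXiv:2203.13567.

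\bibitem{Mat} B.-V.~Matioc, \emph{The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results}, Anal. PDE 12 (2019); arXiv:1610.05546.

\bibitem{Mat2} B.-V.~Matioc, \emph{Viscous displacement in porous media: the Muskat problem in 2D}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1701.00992.

\bibitem{MP} B.-V.~Matioc and G.~Prokert, \emph{The $N$-dimensional gravity driven Muskat problem}, arXiv:2602.09786.

\bibitem{MS} J.-L.~Menaldi and S.~S.~Sritharan, \emph{Stochastic 2-D Navier--Stokes equation}, Appl. Math. Optim. 46 (2002), 31--53.

\bibitem{Mus} M.~Muskat, \emph{Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics 5 (1934), 250--264.

\bibitem{Ng} H.~Q.~Nguyen, \emph{On well-posedness of the Muskat problem with surface tension}, Adv. Math. 374 (2020); arXiv:1907.11552.

\bibitem{NP} H.~Q.~Nguyen and B.~Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1907.03304.

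\bibitem{Shen} Z.~Shen, \emph{Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains}, arXiv:1308.6226.

\bibitem{Tay} M.~E.~Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{Tem} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{Unt} A.~Unterberger, \emph{Sobolev spaces of variable order and problems of convexity for partial differential operators with constant coefficients}, Ast\'erisque 2--3 (1973), 325--341.

\end{thebibliography}
\end{document}
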